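\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\p}{{\mathbb P}}
\newcommand{\pj}{{{\mathbb P}^1}}
\newcommand{\pii}{{{\mathbb P}^2}}
\newcommand{\piii}{{{\mathbb P}^3}}
\newcommand{\sce}{\mathscr{E}}
\newcommand{\scg}{\mathscr{G}}
\newcommand{\sci}{\mathscr{I}}
\newcommand{\scn}{\mathscr{N}}
\newcommand{\sco}{\mathscr{O}}
\newcommand{\scs}{\mathscr{S}}
\newcommand{\tH}{\mathrm{H}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title[Regularity of instanton bundles]{Regularity and global generation of instanton bundles on $\piii$}
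\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a theorem of Gruson--Lazarsfeld--Peskine type for mathematical instanton bundles $F$ of arbitrary charge $m$ on the projective 3-space. If $3t \geq 2m+1$, then $F$ is $t$-regular unless it has a jumping line of order greater than $t$. If $3t \geq 2m-1$, then $F(t)$ is globally generated unless there is such a line. Both bounds are optimal for every $m \geq 4$: below them, twisted cubic curves give a second obstruction. For $m = 4$ we show that there is no further one. This characterizes the 4-instantons with $F(2)$ globally generated, a problem left open by Anghel, Coand\u{a} and Manolache in their classification of globally generated vector bundles with $c_1 = 4$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Globally generated vector bundles on projective spaces with first Chern class $c_1 = 4$ were classified by Anghel, Coand\u{a} and Manolache \cite{acm}. The hard part of such a classification is to decide which members of a given family of bundles are really globally generated. In \cite{acm} this is done for every family except that of the instanton bundles of charge 4. We study here the corresponding problem for instantons of arbitrary charge.

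We work over an algebraically closed field $k$ of characteristic 0. An \emph{$m$-instanton}, $m \geq 1$, is a rank 2 vector bundle $F$ on $\piii$ with $c_1(F) = 0$, $c_2(F) = m$, $\tH^0(F) = 0$ and $\tH^1(F(-2)) = 0$. A nonsingular rational curve $C \subset \piii$ has \emph{order} $j \geq 0$ if $F_C \simeq \sco_\pj(j) \oplus \sco_\pj(-j)$. For any integer $t$ one has the implications
\[
F \text{ is $t$-regular} \ \Longrightarrow \ F(t) \text{ is globally generated}
\ \Longrightarrow \ \text{no line has order} > t\, .
\]

It is classical that every $m$-instanton is $m$-regular. Gruson and Skiti \cite[Prop.~1.1.1]{gs} proved that if a 3-instanton $F$ has no line of order 3, then $F(2)$ is globally generated. In \cite[Remark~4.7]{acm} it is suggested that, for any $m$, the bundle $F(m-1)$ might be globally generated when there is no line of order $m$. The case $m=4$ is posed again as a question at the end of \cite{acm2}. We show that much more is true$\, :$

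\begin{thm}\label{T:main}
Let $F$ be an $m$-instanton and let $t$ be an integer.
\begin{enumerate}
\item[(a)] If $3t \geq 2m+1$, then $F$ is $t$-regular if and only if no line has order $> t$.
\item[(b)] If $3t \geq 2m-1$, then $F(t)$ is globally generated if and only if no line has order $> t$.
\end{enumerate}
\end{thm}

Taking $t = m-1$ in (b), one gets the assertion suggested in \cite{acm}. By (a), if the regularity of $F$ is at least $(2m+4)/3$, then it is equal to the largest order of a line. The next result shows that lines control the situation exactly in these ranges.

\begin{thm}\label{T:sharp}
For every $m \geq 1$ there exists an $m$-instanton $F$ with no line of order $\geq 3$ and with a twisted cubic curve of order $2m-1$. This bundle is not $t$-regular for $3t \leq 2m$, and $F(t)$ is not globally generated for $3t \leq 2m-2$.
\end{thm}

The first case with $t \geq 2$ not covered by Theorem~\ref{T:main}(b) is $m = 4$, $t = 2$. This is precisely the case left open in \cite[Section~6]{acm}. It is shown there that if $F(2)$ is globally generated, then $\tH^1(F(2)) = 0$ and no line has order $\geq 3$, and it is asked whether these two conditions are sufficient. By the above theorems, the first condition follows from the second one, and they are not sufficient. The complete answer is the following$\, :$

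\begin{thm}\label{T:four}
Let $F$ be a $4$-instanton. Then $F(2)$ is globally generated if and only if no line has order $\geq 3$ and no twisted cubic curve has order $\geq 7$.
\end{thm}

For $m \geq 5$ we do not describe all the obstructions occurring below the bounds of Theorem~\ref{T:main}.

\vskip2mm

As for the proofs, the $m$-regularity of $F$ comes from the Eagon--Northcott complex of a matrix of linear forms with $m$ rows. The idea of applying this complex to a smaller linear matrix is the one used by Gruson, Lazarsfeld and Peskine \cite{glp} for projective curves. They also raised the question whether large regularity of a curve is always explained by a multisecant line. We obtain the smaller matrix by keeping only $t$ general generators of the module $\tH^1_\ast(F)$. A dimension count, with one term for each dimension of a linear subspace, tells when the new matrix is still an epimorphism (Prop.~\ref{P:criterion}). This part works on any $\p^n$ and in any rank. On $\piii$ the count requires bounds for the families of jumping lines, which extend those of Coand\u{a}, Tikhomirov and Trautmann \cite[Section~4]{ctt}.

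Theorem~\ref{T:four} needs a different argument. We associate a net of quadrics to a base point of $F(2)$ and show that it cuts out a twisted cubic. The bundles of Theorem~\ref{T:sharp} come from stable bundles on the plane parametrizing the secants of a twisted cubic.

\begin{notation}
(i) We put $V := \tH^0(\sco_{\p^n}(1))$ and denote by $S$ its symmetric algebra. If $\Lambda \subset \p^n$ is a linear subspace, $I_\Lambda \subset V$ is the space of \emph{linear} forms vanishing on $\Lambda$.

(ii) $\p(B)$ is the space of 1-dimensional subspaces of a vector space $B$.

(iii) Twisted cubics are always nonsingular. The empty set has dimension $-\infty$.
\end{notation}

\section{Preliminaries}\label{S:prelim}

In this section we estimate the dimensions of the families of lines and planes on which an instanton has special behaviour.

Let $F$ be an $m$-instanton. It is the cohomology of a monad
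\begin{equation}\label{E:monad}
0 \lra m\sco_\piii(-1) \lra (2m+2)\sco_\piii \overset{\alpha}{\lra} m\sco_\piii(1) \lra 0\, .
\end{equation}
Hence $\tH^1_\ast(F)$ is generated in degree $-1$, $\h^1(F(-1)) = m$ and $\h^1(F) = 2m-2$. Moreover, $\tH^2(F(l)) = 0$ for $l \geq -2$ and $\tH^3(F(l)) = 0$ for $l \geq -4$. Thus, for $t \geq 0$, $F$ is $t$-regular if and only if $\tH^1(F(t-1)) = 0$.

For every plane $H$ one has $\tH^0(F_H(-1)) = 0$, because $\tH^1(F(-2)) = 0$. A non-zero section of $F_H$ therefore defines an exact sequence
\begin{equation}\label{E:nonstable}
0 \lra \sco_H \lra F_H \lra \sci_{Z,H} \lra 0
\end{equation}
with $Z$ of length $m$. It follows that
\begin{equation}\label{E:h1fh}
\h^0(F_H) \leq 1\, , \qquad \h^1(F_H) = m - 2 + \h^0(F_H)\, .
\end{equation}
We call $H$ \emph{stable} if $\tH^0(F_H) = 0$. The general line has order 0 by the theorem of Grauert--M\"{u}lich. If $m \geq 2$, the general plane is stable by Barth's restriction theorem \cite{ba}. We assume that $m \geq 2$ in the rest of this section.

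\begin{lemma}\label{L:plane}
Let $L_1, \ldots, L_r$ be distinct lines in a plane $H$, of orders $j_1, \ldots, j_r$.

\emph{(a)} If $r = 2$ then $j_1 + j_2 \leq m + \h^0(F_H)$.

\emph{(b)} If $r = 3$ and $H$ is stable then $j_1 + j_2 + j_3 \leq m+1$.
\end{lemma}

\begin{proof}
The morphism $F_H \ra \bigoplus \sco_{L_i}(-j_i)$ has a cokernel of finite length. Its kernel $F'$ is a rank 2 vector bundle on $H$ with $c_1(F') = -r$ and
\[
\chi(F') \geq 2 - m + {\textstyle \sum}(j_i - 1)\, .
\]
One has $\h^0(F') \leq \h^0(F_H)$. In both cases, $\h^2(F') = \h^0(F'(r-3)) = 0$.
\end{proof}

\begin{remark}\label{R:fat}
Suppose that a section of $F_H(a)$ has a finite zero scheme $Z$, and that infinitely many lines of $H$ meet $Z$ in length $\geq \mu \geq 1$. Then infinitely many of these lines meet $Z$ only at one and the same point. Both local equations of $Z$ vanish to order $\geq \mu$ at that point. Consequently, $m + a^2 = \deg Z \geq \mu^2$.
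\end{remark}

\begin{remark}\label{R:ruled}
Consider a complete irreducible curve of degree $s$ in the Grassmannian, all of whose points are lines of the same order $j \geq 1$. Let $X$ be the corresponding ruled surface over the normalization of this curve. Let $\xi$ be the class of $\sco_X(1)$ and $f$ the class of a fibre. The summands $\sco_L(j) \subset F_L$ form a line subbundle of $F_X$, of numerical class $j\xi + \beta f$ for some integer $\beta$. Computing $c_2(F_X)$, one gets
\begin{equation}\label{E:ruled}
ms = -j^2 s - 2j\beta\, .
\end{equation}
\end{remark}

We denote by $e_j$ the dimension of the family of lines of order $j$. One has $e_j \leq 3$ for $j \geq 1$. Item (a) below can also be found in \cite[Section~4]{ctt}.

\begin{lemma}\label{L:families}
Let $j \geq 2$.

\emph{(a)} If $e_j \geq 2$ then $2j \leq m$.

\emph{(b)} If $e_j = 3$ then $3j \leq m+1$ and $m \geq 6$.

\emph{(c)} If $e_j \geq 1$, $2j \geq m+2$, and no line has order $> j$, then $j$ divides $2m$.
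\end{lemma}

\begin{proof}
(a) Take a complete surface in the Grassmannian consisting of lines of order $\geq j$. Each of these lines meets infinitely many others, so the pairs of distinct coplanar ones form a family of dimension $\geq 3$. If one such pair spans a stable plane, Lemma~\ref{L:plane}(a) applies. Otherwise, since the non-stable planes form a family of dimension $\leq 2$, one of them contains infinitely many lines of order $\geq j$. These lines meet the scheme $Z$ from \eqref{E:nonstable} in length $\geq j$. By Remark~\ref{R:fat}, $m \geq j^2 \geq 2j$.

(b) In this case every plane contains infinitely many lines of order $\geq j$. Choose a stable plane $H$. Lemma~\ref{L:plane}(b) gives $3j \leq m+1$. If $m \leq 5$ then $\chi(F_H(1)) = 6-m > 0$, so $F_H(1)$ has a section with finite zero scheme. Every line of $H$ of order $\geq 2$ meets this scheme in length $\geq 3$. Remark~\ref{R:fat} gives $m+1 \geq 9$, a contradiction.

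(c) The lines of order $j$ form a closed subset of the Grassmannian. Let $\nu : T \ra \p^5$ be the normalization of an irreducible curve of degree $s$ in this subset. By Lemma~\ref{L:plane}(a), distinct lines of order $j$ are disjoint. Hence the Pl\"{u}cker pairing $\langle \nu(u), \nu(v) \rangle$ vanishes on no curve of $T \times T$ except the diagonal. Its divisor is thus $s$ times the diagonal.

It follows that $\sco_T(su) \simeq \nu^\ast\sco(1)$ for every $u \in T$, so $T \simeq \pj$. The pairing is then a multiple of $(u_0v_1 - u_1v_0)^s$, which has rank $s+1$ as a bilinear form. But it is symmetric, of rank $\leq 6$. Therefore $s = 2$ or $s = 4$, and \eqref{E:ruled} shows that $j$ divides $2m$.
\end{proof}

Consider, now, a point $x \in \piii$ and an epimorphism $\lambda : F \ra \sco_{\{x\}}$. We say that a line or a plane $\Lambda \ni x$ is \emph{special} if $\tH^0(F_\Lambda) \neq 0$ and $\lambda$ vanishes on $\tH^0(F_\Lambda)$. Thus a line $L \ni x$ is special if and only if it has order $j \geq 1$ and $\lambda$ vanishes on the summand $\sco_L(j)$.

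\begin{lemma}\label{L:point}
\emph{(a)} The special planes form a family of dimension $\leq 1$.

\emph{(b)} If the general line through $x$ has order $j \geq 1$ then $m \geq j^2 + 2j$.

\emph{(c)} If no line has order $> j$ then only finitely many special lines have order $j$.
\end{lemma}

\begin{proof}
For any line $L \ni x$, the sections of $F_L$ killed by $\lambda$ generate a subsheaf of rank 1. As $L$ varies in a dense open set of lines through $x$, these subsheaves determine a saturated rank 1 subsheaf $\sco_\piii(-a) \subset F$. It is given by a section $\sigma$ of $F(a)$ vanishing in codimension 2, and $a \geq 1$ because $\tH^0(F) = 0$. Let $H$ be a general plane through $x$. Then $\sigma|_H$ has a finite zero scheme, so $\sco_H(-a)$ is saturated in $F_H$.

(a) A section of $F_H$ killed by $\lambda$ is proportional to $\sigma$ along the general line of $H$ through $x$. It is therefore a section of $\sco_H(-a)$, hence zero.

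(b) On a general line $L \ni x$, $\sigma$ restricts to a non-zero section of $\sco_L(a+j)$ with no zero outside $x$. Remark~\ref{R:fat} gives $m + a^2 \geq (a+j)^2$.

(c) The special lines of order $j$ form a closed set. If it contains a curve, we apply Remark~\ref{R:ruled}. The surface $X$ has a section which is contracted to $x$. Along this section, the subbundle of class $j\xi + \beta f$ is the constant line $\Ker \lambda(x)$. Hence $\beta = 0$, which contradicts \eqref{E:ruled}.
\end{proof}

\section{Some general results}\label{S:general}

In this section we bound the regularity of the kernel $K$ of an arbitrary epimorphism
\[
\alpha : W \otimes \sco_{\p^n} \lra B \otimes \sco_{\p^n}(1)\, , \qquad n \geq 2\, ,
\]
where $W$ and $B$ are vector spaces. The graded module $M := \tH^1_\ast(K)$ is the cokernel of $W \otimes S \ra B \otimes S(1)$. It is generated by $M_{-1} = B$. If $\Lambda$ is a linear subspace of positive dimension then
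\begin{equation}\label{E:restrict}
M_0/I_\Lambda B \simeq \tH^1(K_\Lambda)\, .
\end{equation}
If $\Lambda$ is a point then $M_0/I_\Lambda B = 0$, because $\alpha$ is an epimorphism. The following fact is well known.

\begin{lemma}\label{L:en}
One has $M_l = 0$ for $l \geq \dim B - 1$.
\end{lemma}

\begin{proof}
Put $b := \dim B$. The Eagon--Northcott complex of $\alpha$ is a resolution of $\sco_{\p^n}(b)$ whose $i$th term, $i \geq 0$, is a direct sum of copies of $\sco_{\p^n}(-i)$. Since $\tH^i(\sco_{\p^n}(-i)) = 0$ for $i \geq 1$, the maximal minors of $\alpha$ span $S_b$. These minors annihilate $M$.
\end{proof}

\begin{lemma}\label{L:drop}
Let $B' \subset B$ be a subspace of dimension $t \geq 1$ such that $I_yB' = M_0$ for every point $y \in \p^n$. Then $M_l = 0$ for $l \geq t-1$.
\end{lemma}

\begin{proof}
View $\alpha$ as a linear map $W \ra B \otimes V$ and let $W'$ be the inverse image of $B' \otimes V$. We assert that the induced morphism $\alpha' : W' \otimes \sco_{\p^n} \ra B' \otimes \sco_{\p^n}(1)$ is an epimorphism.

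\emph{Indeed}, take a point $y$, a form $z \in V \setminus I_y$, and $b \in B'$. Since $zb \in I_yB'$, there is $w \in W$ with $\alpha(w) \in b \otimes z + B' \otimes I_y$. Then $w \in W'$ and $\alpha'(y)$ maps $w$ to a non-zero multiple of $b$.

By Lemma~\ref{L:en}, the module $M'$ presented by $\alpha'$ vanishes in degrees $\geq t-1$. The map $M' \ra M$ is surjective in degree 0, hence in all degrees $\geq 0$.
\end{proof}

For a line $L$ with $K_L \simeq \bigoplus \sco_L(-d_i)$, we put
\[
\delta(L) := {\textstyle \sum_{d_i \geq 2}}\, d_i\, .
\]
This number is determined by the dimensions $\h^1(K_L(l))$, $l \geq 0$. One has $B \simeq \tH^1(K_L(-1))$. Let $B_L^\ast \subset B^\ast$ be the image of the multiplication map $\tH^1(K_L)^\ast \otimes V \ra \tH^1(K_L(-1))^\ast$. By Serre duality on $L$, it has dimension $\delta(L)$.

\begin{prop}\label{P:criterion}
Let $t \geq 1$ be an integer. Assume that$\, :$
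\begin{enumerate}
\item[(i)] for every $d \geq 2$, the lines $L$ with $\delta(L) = d$ form a family of dimension $\leq t-d\, ;$
\item[(ii)] for $2 \leq i \leq n$ and $h \geq 1$, the dimension $e$ of the family of $i$-planes $\Lambda$ with $\h^1(K_\Lambda) = h$ satisfies $e + h + i - 1 < it$.
\end{enumerate}
Then $\tH^1(K(l)) = 0$ for $l \geq t-1$.
\end{prop}

\begin{proof}
By Lemma~\ref{L:en} we may assume that $t < \dim B$. We show that a general $t$-dimensional subspace $B' \subset B$ satisfies the hypothesis of Lemma~\ref{L:drop}. Let $\Gamma \subset B^\ast$ be its annihilator, which is a general subspace of codimension $t$.

An element $a \in M_0^\ast \subset (B \otimes V)^\ast$ is a linear map $a : V \ra B^\ast$. It vanishes on $I_yB'$ if and only if $a(I_y) \subset \Gamma$. We must show that this inclusion holds for no pair $(a,y)$ with $a \neq 0$.

Given such a pair, put $i := \dim a(I_y)$. Then $I_y \cap \Ker a = I_\Lambda$ for an $i$-plane $\Lambda \ni y$, and $a \in (M_0/I_\Lambda B)^\ast$. In particular $i \geq 1$, and $a \in \tH^1(K_\Lambda)^\ast$ by \eqref{E:restrict}.

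\vskip2mm
\noindent
{\bf Case 1.}\quad $i = 1$.

\vskip2mm
\noindent
Here $\Lambda$ is a line $L$ and $a(I_y)$ is a point of $\p(B_L^\ast)$. By (i), the union of all the spaces $\p(B_L^\ast)$ has dimension $\leq t-1$. Hence $\p(\Gamma)$ does not meet it.

\vskip2mm
\noindent
{\bf Case 2.}\quad $i \geq 2$.

\vskip2mm
\noindent
By (ii), the triples $(\Lambda, [a], y)$ with $[a] \in \p(\tH^1(K_\Lambda)^\ast)$ and $y \in \Lambda$ form a family of dimension $< it$. The subspaces $\Gamma$ containing a given $i$-dimensional space form a subset of the Grassmannian which is empty or has codimension $it$. Hence a general $\Gamma$ contains none of the spaces $a(I_y)$.
\end{proof}

Even crude estimates in this criterion give a result in all ranks and dimensions.

\begin{cor}\label{C:general}
Let $E$ be a vector bundle on $\p^n$, $n \geq 3$, which is the cohomology of a monad $a\sco(-1) \ra b\sco \ra m\sco(1)$. Assume that every plane contains a line $L$ with $\tH^1(E_L) = 0$, and let $j$ be the maximum of $\h^1(E_L(-1))$ over all lines. Then $E$ is $t$-regular for
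\[
t \geq \max\left\{ j + 2n - 2\, , \ \frac{n-1}{n}\, m + 2n \right\}.
\]
\end{cor}

\begin{proof}
Let $K$ be the kernel of the second morphism of the monad. It suffices to show that $\tH^1(K(t-1)) = 0$. One has $\tH^1(K_L(l)) \simeq \tH^1(E_L(l))$ for $l \geq 0$. Hence $\delta(L) \leq j$ for every line, and condition (i) holds. An $i$-plane $\Lambda$ with $i \geq 2$ contains a line $L$ with $M_0 = I_LB$, so $\h^1(K_\Lambda) \leq (i-1)m$. Condition (ii) now follows from $(i+1)(n-i) + i - 1 < 2ni$.
\end{proof}

\section{The case $3t \geq 2m+1$}\label{S:regular}

In this section we prove Theorem~\ref{T:main}(a). Let $F$ be an $m$-instanton with no line of order $> t$, where $3t \geq 2m+1$. Let $K$ be the kernel of the morphism $\alpha$ in \eqref{E:monad}. For every linear subspace $\Lambda$ one has
\begin{equation}\label{E:kf}
\tH^1(K_\Lambda(l)) \simeq \tH^1(F_\Lambda(l))\, , \qquad l \geq 0\, .
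\end{equation}
In particular, $\delta(L) = j$ if $L$ has order $j \geq 2$, and $\delta(L) = 0$ otherwise.

If $t \geq m$ then $F$ is $t$-regular by Lemma~\ref{L:en}. If $t < m$ then $m \geq 4$. The case $m = 4$, $t = 3$ is settled, independently, in Prop.~\ref{P:fourreg} below. We may thus assume that $t < m$ and $m \geq 5$. One checks that then
\begin{equation}\label{E:2t}
2t \geq m+3\, .
\end{equation}
We verify the hypotheses of Prop.~\ref{P:criterion}.

\vskip2mm
\noindent
{\bf Claim 1.}\quad \emph{Condition} (ii) \emph{holds}.

\vskip2mm
\noindent
\emph{Indeed}, for $i = 3$ one has $e = 0$ and $h = 2m-2$, so the condition reads $2m < 3t$. For $i = 2$, \eqref{E:h1fh} shows that either $h = m-2$ and $e = 3$, or $h = m-1$ and $e \leq 2$. In both cases $e + h + 1 \leq m+2 < 2t$.

\vskip2mm
\noindent
{\bf Claim 2.}\quad \emph{Condition} (i) \emph{holds, that is, $e_j \leq t-j$ for $2 \leq j \leq t$}.

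\vskip2mm
\noindent
\emph{Indeed}, $t$ does not divide $2m$, because $2 < 2m/t < 3$. Hence $e_t \leq 0$ by Lemma~\ref{L:families}(c). By \eqref{E:2t} one has $2(t-1) > m$, so $e_{t-1} \leq 1$ by Lemma~\ref{L:families}(a). If $e_{t-2} = 3$ then Lemma~\ref{L:families}(b) gives $m \geq 6$ and $2m+1 \leq 3t \leq m+7$. This forces $m = 6$ and $3t = 13$, which is absurd. Finally, $e_j \leq 3 \leq t-j$ for $j \leq t-3$.

\vskip2mm
Prop.~\ref{P:criterion} now gives $\tH^1(F(t-1)) = 0$. \qed

\section{The cases $3t = 2m-1$ and $3t = 2m$}\label{S:gg}

In this section we prove Theorem~\ref{T:main}(b). By part (a), only the two cases of the title remain.

If $m = 3$ and $t = 2$, the assertion is the result of Gruson and Skiti quoted in the Introduction. If $m = 2$ and $t = 1$, there is always a line of order $> t$. Indeed, a non-zero element of $\tH^1(F)^\ast$ is a linear map from $V$ to the 2-dimensional space $\tH^1(F(-1))^\ast$. It therefore vanishes on $I_L$ for some line $L$, and then $\tH^1(F_L) \neq 0$.

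We may thus assume that
\[
m \geq 5\, , \qquad t \geq 3\, , \qquad 3t \geq 2m-1\, ,
\]
and that no line has order $> t$. Notice that $2t > m$. Fix an epimorphism $\lambda : F \ra \sco_{\{x\}}$ and put $\scg := \Ker \lambda$. It suffices to show that $\tH^1(\scg(t)) = 0$, since then some section of $F(t)$ is not killed by $\lambda$.

We add one row to the matrix of $\alpha$. Put $W := k^{2m+2}$. The composite map $K \ra F \ra \sco_{\{x\}}$ gives a non-zero linear function on $K(x) \subset W$, which we extend to $\mu : W \ra k$. Choose $z \in V \setminus I_x$ and define
\[
\widetilde\alpha : (W \oplus I_x) \otimes \sco_\piii \lra (m+1)\sco_\piii(1)\, , \qquad
(w,u) \mapsto (\alpha(w),\ \mu(w)z + u)\, .
\]
This is an epimorphism. Its kernel $\widetilde K$ sits in an exact sequence of vector bundles
\begin{equation}\label{E:ktilde}
0 \lra \widetilde K \lra K \oplus (I_x \otimes \sco_\piii) \lra \sco_\piii(1) \lra 0\, .
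\end{equation}
The image of $\widetilde K \ra K$ is the kernel of $K \ra \sco_{\{x\}}$, which is an extension of $\scg$ by $m\sco_\piii(-1)$. The kernel $\scs$ of $\widetilde K \ra K$ has the Koszul resolution
\[
0 \lra \sco_\piii(-2) \lra 3\sco_\piii(-1) \lra \scs \lra 0\, .
\]
It follows that $\tH^1(\widetilde K(l)) \simeq \tH^1(\scg(l))$ for $l \geq -1$. We shall apply Prop.~\ref{P:criterion} to $\widetilde K$, with $t+1$ in place of $t$.

Restricting \eqref{E:ktilde} to a linear subspace $\Lambda$ of positive dimension, one gets
\begin{equation}\label{E:epsilon}
\h^1(\widetilde K_\Lambda(l)) = \h^1(F_\Lambda(l)) + \varepsilon\, , \qquad l \geq 0\, .
\end{equation}
Here $\varepsilon = 1$ if $x \in \Lambda$ and $\lambda$ vanishes on $\tH^0(F_\Lambda(l))$, and $\varepsilon = 0$ otherwise.

\vskip2mm
\noindent
{\bf Claim 1.}\quad \emph{Condition} (ii) \emph{holds for $\widetilde K$ and $t+1$}.

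\vskip2mm
\noindent
\emph{Indeed}, for $i = 3$ one has $h = 2m-1$, so the condition reads $2m+1 < 3t+3$. For $i = 2$, by \eqref{E:h1fh} and \eqref{E:epsilon}, there are three possibilities$\, :$
\begin{itemize}
\item $h = m-2$, for the stable planes not containing $x$; here $e = 3\, ;$
\item $h = m$, for the special planes; here $e \leq 1$ by Lemma~\ref{L:point}(a)$\, ;$
\item $h = m-1$, for all the other planes; here $e \leq 2$.
\end{itemize}
In each case $e + h + 1 \leq m+2 < 2t+2$.

\vskip2mm
\noindent
{\bf Claim 2.}\quad \emph{Condition} (i) \emph{holds for $\widetilde K$ and $t+1$}.

\vskip2mm
\noindent
\emph{Indeed}, by \eqref{E:epsilon}, on a line which is not special the invariant $\delta$ is the same for $\widetilde K$ as for $K$. For these lines we need $e_j \leq t+1-j$ for $2 \leq j \leq t$. Since $2t > m$, one has $e_t \leq 1$ by Lemma~\ref{L:families}(a). If $e_{t-1} = 3$ then Lemma~\ref{L:families}(b) gives $m \geq 6$ and $2m-1 \leq 3t \leq m+4$, which is absurd. For smaller $j$ there is nothing to prove.

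On a special line $L$ of order $j$ one has $\h^1(\widetilde K_L(l)) = \max(j-l, 0)$ for $l \geq 0$, hence $\delta(L) = j+1$. We need the special lines of order $j$ to form a family of dimension $\leq t-j$. For $j = t$ this is Lemma~\ref{L:point}(c). If it failed for $j = t-1$, then Lemma~\ref{L:point}(b) would give
\[
t^2 - 1 \leq m \leq (3t+1)/2\, ,
\]
which is false for $t \geq 3$. For $j \leq t-2$ it holds because the lines through $x$ form a surface.

\vskip2mm
Prop.~\ref{P:criterion} now gives $\tH^1(\scg(t)) \simeq \tH^1(\widetilde K(t)) = 0$. \qed

\section{The case $m = 4$}\label{S:four}

In this section $F$ is a 4-instanton. We prove Theorem~\ref{T:four} and the postponed case of Theorem~\ref{T:main}(a), without using Sections~\ref{S:regular} and~\ref{S:gg}. We begin with the plane sections.

\begin{lemma}\label{L:fourplane}
Let $H$ be a plane.

\emph{(a)} If $H$ contains no line of order $\geq 4$ then $\tH^1(F_H(2)) = 0$.

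\emph{(b)} If $H$ contains no line of order $\geq 3$ then $\h^1(F_H(1)) \leq 1$ and $F_H(2)$ is globally generated.
\end{lemma}

\begin{proof}
Suppose that $\tH^1(F_L(l)) = 0$ for every line $L \subset H$. Then multiplication by any non-zero linear form on $H$ maps $\tH^1(F_H(l-1))$ onto $\tH^1(F_H(l))$. By the Bilinear map lemma \cite[Lemma~5.1]{ha}, either $\tH^1(F_H(l)) = 0$ or
\begin{equation}\label{E:bilinear}
\h^1(F_H(l)) \leq \h^1(F_H(l-1)) - 2\, .
\end{equation}

(a) By \eqref{E:bilinear} with $l = 2$, it suffices to show that $\h^1(F_H(1)) \leq 2$. If $H$ is not stable, this follows from \eqref{E:nonstable}. If $H$ is stable, it contains a line of order $\leq 2$ by Lemma~\ref{L:plane}, hence $\h^1(F_H(1)) \leq \h^1(F_H) = 2$.

(b) We use \eqref{E:bilinear} with $l = 1$. If $H$ is stable then $\tH^1(F_H(1)) = 0$, so $F_H$ is 2-regular. Otherwise $\h^1(F_H(1)) \leq 1$, and the scheme $Z$ in \eqref{E:nonstable} has length 4 and no trisecant line. Then $Z$ is a complete intersection of two conics, so $F_H(2)$ is globally generated.
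\end{proof}

Let $\scg$ be either $F$ or the kernel of an epimorphism $F \ra \sco_{\{x\}}$. Put $N := \tH^1_\ast(\scg)$ and consider a non-zero linear function $\varphi : N_2 \ra k$. For $f \in S_d$, we denote by $f\varphi$ the linear function $v \mapsto \varphi(fv)$ on $N_{2-d}$. The forms $f$ with $f\varphi = 0$ span a homogeneous ideal $J \subset S$, and
\begin{equation}\label{E:j2}
\dim J_2 \geq 10 - \dim N_0 =
\begin{cases} 4 & \text{if } \scg = F\, ,\\ 3 & \text{otherwise.} \end{cases}
\end{equation}

\begin{lemma}\label{L:net}
Assume that $J_1 = 0$ and that the quadrics of $J_2$ have no common factor. Then there is a locally Cohen--Macaulay curve $Y$, not contained in a plane, such that
\[
J_2 = \tH^0(\sci_Y(2))\, , \qquad \tH^1(\scg \otimes \sco_Y(2)) \neq 0\, .
\]
Either $\deg Y = 2$, or $\deg Y = 3$ and the three maximal minors of a $2 \times 3$ matrix of linear forms define $Y$ and form a basis of $J_2$.
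\end{lemma}

\begin{proof}
The base scheme $Z$ of $J_2$ has dimension $\leq 1$. Consider the Koszul complex
\[
\cdots \lra {\textstyle \bigwedge^3} J_2 \otimes \scg(-4) \lra {\textstyle \bigwedge^2} J_2 \otimes \scg(-2)
\lra J_2 \otimes \scg \lra \scg(2)\, .
\]
Its homology sheaves are supported on $Z$, so they have no $\tH^2$ or $\tH^3$. Moreover,
\[
\tH^2(\scg(-2)) \simeq \tH^2(F(-2)) = 0\, , \qquad \tH^3(\scg(-4)) \simeq \tH^3(F(-4)) = 0\, .
\]
Cutting the complex into short exact sequences, one finds that the kernel of $J_2 \otimes \scg \ra \scg(2)$ has no $\tH^2$. This gives an exact sequence
\[
J_2 \otimes N_0 \lra N_2 \lra \tH^1(\scg \otimes \sco_Z(2))\, .
\]
Let $Y$ be obtained from $Z$ by removing the isolated and embedded points. This does not change the last term. Since $\varphi$ vanishes on $J_2N_0$, it factors through $\tH^1(\scg \otimes \sco_Y(2))$. Hence this space is non-zero, and $J$ contains the homogeneous ideal of $Y$. In particular, $Y$ is a curve lying in no plane, and $J_2 = \tH^0(\sci_Y(2))$.

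Two general quadrics of $J_2$ cut out a quartic curve. It contains $Y$ strictly, because $\dim J_2 \geq 3$. Thus $\deg Y \in \{2, 3\}$. If $\deg Y = 3$ then $Y$ is linked to a line by these two quadrics, hence it has a resolution $0 \ra 2\sco_\piii(-3) \ra 3\sco_\piii(-2) \ra \sci_Y \ra 0$ (see \cite[Remark~2.6]{acm}).
\end{proof}

\begin{remark}\label{R:degree2}
A locally Cohen--Macaulay curve $Y$ of degree 2 lying in no plane is either the union of two disjoint lines $L$ and $L'$, or a double structure on a line $L = L'$. In both cases $\sci_L\sci_{L'} \subset \sci_Y$ (see the proof of \cite[Lemma~2.9]{acm}), and $\sci_L/\sci_Y \simeq \sco_{L'}(a)$ with $a \geq 0$. Indeed, for a double line, $\sci_L/\sci_Y$ is a line bundle quotient of $2\sco_L(-1)$, and $a = -1$ would put $Y$ in a plane.
\end{remark}

\begin{prop}\label{P:fourreg}
If no line has order $\geq 4$ then $\tH^1(F(2)) = 0$, that is, $F$ is $3$-regular.
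\end{prop}

\begin{proof}
Assume the contrary, and take $\scg = F$ and $\varphi \neq 0$. By Lemma~\ref{L:fourplane}(a), $J_1 = 0$. If $J_2$ had a common linear factor $h$, then $J_2 = hV$ by \eqref{E:j2}. Since $N_1 = VN_0$, this would give $h\varphi = 0$. Hence Lemma~\ref{L:net} applies, and $\deg Y = 2$ because $\dim J_2 \geq 4$. But then $\tH^1(F_Y(2)) = 0$ by Remark~\ref{R:degree2}, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:four}]
The restriction of $F(2)$ to a line of order $\geq 3$, or to a twisted cubic of order $\geq 7$, has a summand of negative degree. So the conditions are necessary.

Conversely, assume that no line has order $\geq 3$ and that $F(2)$ is not globally generated. There is an epimorphism $\lambda : F \ra \sco_{\{x\}}$ vanishing on $\tH^0(F(2))$, hence on $\tH^0(F(l))$ for all $l \leq 2$. Put $\scg := \Ker \lambda$ and $M := \tH^1_\ast(F)$. One has exact sequences
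\begin{equation}\label{E:nm}
0 \lra \tH^0(\sco_{\{x\}}(l)) \lra N_l \lra M_l \lra 0\, , \qquad l \leq 2\, .
\end{equation}
By Prop.~\ref{P:fourreg}, $N_2 = \tH^0(\sco_{\{x\}}(2))$. Let $\varphi : N_2 \ra k$ be an isomorphism. It follows from \eqref{E:nm} that the forms in $J_1$ and $J_2$ vanish at $x$, and that $u\varphi \in M_1^\ast$ for $u \in I_x$.

\vskip2mm
\noindent
{\bf Claim 1.}\quad $J_1 = 0$.

\vskip2mm
\noindent
\emph{Indeed}, let $h$ be the equation of a plane $H \ni x$. Multiplication by $h$ gives an exact sequence
\[
0 \lra F(1) \lra \scg(2) \lra \Ker\big(F_H(2) \ra \sco_{\{x\}}(2)\big) \lra 0\, .
\]
The last sheaf has no $\tH^1$, by Lemma~\ref{L:fourplane}. Hence the map $h : N_1 \ra M_1 \ra N_2$ is surjective, and $h\varphi \neq 0$.

\vskip2mm
\noindent
{\bf Claim 2.}\quad \emph{$J_2$ contains no subspace $hI_L$, with $L$ a line and $0 \neq h \in V$}.

\vskip2mm
\noindent
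\emph{Indeed}, suppose that it does. If $h(x) = 0$ then $h\varphi$ is a non-zero linear function on $M_1/I_LM_0 \simeq \tH^1(F_L(1))$, so $L$ has order $\geq 3$. If $h(x) \neq 0$ then $x \in L$. In this case $I_L\varphi$ is a 2-dimensional space of linear functions on $M_1/hM_0 \simeq \tH^1(F_H(1))$, where $H$ is the plane $h = 0$. This contradicts Lemma~\ref{L:fourplane}(b).

\vskip2mm
By Claim 2 the quadrics of $J_2$ have no common factor, so Lemma~\ref{L:net} applies. By Claim 2 and Remark~\ref{R:degree2}, the curve $Y$ has degree 3. No row and column operations can produce a zero entry in its $2 \times 3$ matrix, since the two minors containing that entry would span a space $hI_L$. It is classical that such a matrix defines a twisted cubic (see \cite[Lecture~9]{harris}).

Thus $Y$ is a twisted cubic through $x$. Modulo torsion, $\scg \otimes \sco_Y(2)$ is a subsheaf of colength 1 of $F_Y(2)$, and it has non-zero $\tH^1$. Hence $F_Y(2)$ has a summand of negative degree, that is, $Y$ has order $\geq 7$.
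\end{proof}

\section{Instantons jumping on a twisted cubic}\label{S:sharp}

In this section we prove Theorem~\ref{T:sharp}. Let $\sigma : X \ra \piii$ be the blow-up of a twisted cubic $C$, with exceptional divisor $D$. It is classical that the quadrics containing $C$ define a $\pj$-bundle $\pi : X \ra \pii$. Its fibres are the strict transforms of the secant and tangent lines of $C$.

Let $\xi$ and $\eta$ be the classes of $\sigma^\ast\sco_\piii(1)$ and $\pi^\ast\sco_\pii(1)$, so that $\eta = 2\xi - D$. For $p \in C$, $\pi$ maps the fibre $D_p := \sigma^{-1}(p)$ isomorphically onto a line $\ell_p \subset \pii$. A line $L \subset \piii$ disjoint from $C$ lies on no quadric containing $C$, so $\pi$ maps it isomorphically onto a nonsingular conic $R_L$.

\begin{lemma}\label{L:generalp2}
For every $m \geq 1$ there is a stable rank $2$ vector bundle $E$ on $\pii$, with $c_1(E) = -1$ and $c_2(E) = m+1$, such that$\, :$
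\begin{enumerate}
\item[(i)] $E$ restricts to $\sco_\pj \oplus \sco_\pj(-1)$ on every line $\ell_p\, ;$
\item[(ii)] on every line of $\pii$, the summands of $E$ have degree $\leq 1\, ;$
\item[(iii)] on every conic $R_L$, the summands of $E$ have degree $\leq 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The stable bundles with these Chern classes have a non-empty nonsingular fine moduli space \cite{hu}. Let $R$ be a line or a nonsingular conic. By stability and Serre duality, $\tH^2(E^\ast \otimes E(-R)) = 0$. Hence $\tH^1(E^\ast \otimes E) \ra \tH^1(E_R^\ast \otimes E_R)$ is surjective, and the restricted family on $R$ is everywhere versal. In a versal family, the splitting type $(a,b)$ with $a > b$ occurs in codimension $a-b-1$ (Brieskorn \cite{br}).

On a fixed curve, conditions (i), (ii) and (iii) therefore fail in codimension at least 2, 4 and 5, respectively. The curves in question move in families of dimension 1, 2 and 4. Hence a general $E$ satisfies all three conditions.
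\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:sharp}]
Take $E$ as in Lemma~\ref{L:generalp2} and put $\sce := (\pi^\ast E)(\xi)$. By (i), there is an exact sequence of vector bundles on $D$
\begin{equation}\label{E:onD}
0 \lra \sigma^\ast A \lra \sce_D \lra \scn \lra 0\, ,
\end{equation}
where $A$ is a line bundle on $C$ and $\scn$ has degree $-1$ on the fibres $D_p$. The kernel $\sce'$ of $\sce \ra \scn$ is a vector bundle on $X$ with $c_1(\sce') = 2\xi - \eta - D = 0$. Its restriction to $D$ is an extension
\begin{equation}\label{E:onDprime}
0 \lra \scn(-D) \lra \sce'_D \lra \sigma^\ast A \lra 0\, .
\end{equation}
Thus $\sce'$ is trivial on every fibre of $\sigma$. Consequently $\sce' \simeq \sigma^\ast F$ for a rank 2 vector bundle $F$ on $\piii$ (see \cite{is}), and $c_1(F) = 0$.

\vskip2mm
\noindent
{\bf Claim 1.}\quad \emph{$F$ is an $m$-instanton}.

\vskip2mm
\noindent
\emph{Indeed}, all the direct images of $\scn$ under $\sigma$ vanish, hence
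\[
\tH^i(F(l)) \simeq \tH^i\big(X, (\pi^\ast E)((l+1)\xi)\big)\, .
\]
For $l = -2$ these groups vanish, because $\xi$ has degree 1 on the fibres of $\pi$. For $l = -1$ one gets $\tH^0(F(-1)) = \tH^0(E) = 0$ and
\[
c_2(F) = -\chi(F(-1)) = -\chi(E) = m\, .
\]
We deduce that $\tH^0(F) = 0$ as in \cite{acm2}. A non-zero section would vanish on a curve $Y$ with $\omega_Y \simeq \sco_Y(-4)$, and then
\[
\h^1(F(-2)) = \h^0(\sco_Y(-2)) = \h^1(\sco_Y(-2))\, .
\]
The last number is positive, as one sees by restricting to an integral curve contained in $Y$. This is a contradiction.

\vskip2mm
\noindent
{\bf Claim 2.}\quad \emph{$C$ has order $2m-1$}.

\vskip2mm
\noindent
\emph{Indeed}, let $f$ be the class of $D_p$ on $D$. On $D$ one has $\xi = 3f$, $\eta \cdot f = 1$ and $\eta^2 = 2$. Put $b := \deg A - 3$. Twisting \eqref{E:onD} by $-\xi$ and computing the second Chern class, one gets
\[
2(m+1) = bf \cdot (-\eta - bf) = -b\, .
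\]
Hence $\deg A = 1-2m$. By \eqref{E:onDprime}, $A$ is a quotient of $F_C$, whence the claim.

\vskip2mm
\noindent
{\bf Claim 3.}\quad \emph{No line has order $\geq 3$}.

\vskip2mm
\noindent
\emph{Indeed}, the strict transform $\widetilde L$ of a line $L$ is not contained in $D$. Hence $F_L$ is a subsheaf of $(\pi^\ast E)_{\widetilde L} \otimes \sco_\pj(1)$. Now $\pi$ either contracts $\widetilde L$, or maps it isomorphically onto a line or onto the conic $R_L$. By (ii) and (iii), the summands of $(\pi^\ast E)_{\widetilde L}$ have degree $\leq 1$ in all three cases.

\vskip2mm
By Claim 2, $F(t)$ is not globally generated if $3t \leq 2m-2$. If $3t \leq 2m$ then $\tH^1(F_C(t-1)) \neq 0$. For $t \geq 1$, the resolution
\[
0 \lra 2\sco_\piii(-3) \lra 3\sco_\piii(-2) \lra \sci_C \lra 0
\]
shows that $\tH^2(\sci_C \otimes F(t-1)) = 0$. Hence $\tH^1(F(t-1)) \neq 0$ and $F$ is not $t$-regular. It is not $t$-regular for $t \leq 0$ either, because $\tH^1(F(-1)) \neq 0$.
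\end{proof}

\end{document}
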